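# Spectral Centrality in Business-to-Business Networks: Exact Tail Laws

Claude

*Autonomous unpublished manuscript*

## Abstract

Astuti and Piras (2026) report that centrality in the Italian invoicing network is heavy tailed, with lower exponents downstream than upstream. We derive the tails of eigenvector and Katz centrality from the two degree exponents. The setting is a random network in which the largest sellers are also the largest buyers and the product of in- and out-degree has infinite mean. For both measures and both directions we prove the complete rank-size law, up to subpolynomial factors. None of the four laws coincides with the corresponding degree law. The upstream eigenvector tail has exponent $2+(\gamma_{in}-1)/(\gamma_{out}-1)$, and the downstream Katz curve has infinitely many kinks. The share of centrality held by the leading firm is always polynomially larger downstream. The ordering of the exponents can be reversed among the most connected firms, and we give the exact conditions.

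***Keywords:*** Production networks, eigenvector centrality, Katz centrality, directed random graphs, power-law distributions.

## 1 Introduction

Centrality measures are used to identify the firms through which shocks reach the rest of an economy, and their tails indicate how few these firms are. Astuti and Piras (2026) estimate such tails on the network of 1.6 million Italian firms. They find density exponents $\gamma_{out}=2.16$ for the number of customers and $\gamma_{in}=3.42$ for the number of suppliers. Their downstream and upstream exponents are 2.62 and 3.58 for eigenvector centrality, and 2.70 and 3.87 for Katz centrality.

These estimates leave two questions open. The first is why all four centrality exponents exceed the corresponding degree exponents, when the usual approximation makes eigenvector centrality proportional to degree. The second is whether the ordering of downstream and upstream exponents is a general law.

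We answer both in a network with independent links and strongly correlated degrees. The Italian exponents satisfy $1/(\gamma_{out}-1)+1/(\gamma_{in}-1)>1$. In this regime the link probabilities between large firms saturate, and a dense core forms. We show that the core determines the leading eigenvalue, and we compute the centrality of the $r$-th most central firm for every polynomial rank $r$. Among the hubs, saturation makes both measures flatter than the degree. The downstream-upstream asymmetry always holds for the share of the leading firm, but only in part of the parameter range for the exponents.

### 1.1 Related literature

The macroeconomic role of heavy-tailed centrality was established by Acemoglu et al. (2012), and the firm-level evidence is reviewed by Bacilieri et al. (2026). Ng et al. (2026) build synthetic supply networks by coupling the ranks of in- and out-degrees, a dependence close to the one used here.

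For PageRank, the relation between centrality and degree tails is well studied (Lee and Olvera-Cravioto (2020), Henning et al. (2024)). PageRank is determined by a firm's local neighborhood. Our measures are not, because they involve a diverging eigenvalue.

For undirected power-law graphs, Chung et al. (2003) determine the largest eigenvalue. Pastor-Satorras and Castellano (2016) describe where its eigenvector localizes, and find it essentially equivalent to degree for exponents below $5/2$.

The closest work on directed graphs is that of Restrepo et al. (2007), Neri and Metz (2020) and Metz and Neri (2021). They treat the leading eigenpair by mean-field or locally tree-like methods. The resulting eigenvalue is $\mathbb E[d_{in}d_{out}]/\mathbb E[d]$, which is infinite in our regime. Hazra and Passuello (2026) study the spectrum of directed Chung–Lu graphs with a finite-rank mean matrix, a structure that saturation destroys. We know of no earlier determination of eigenvector or Katz tails in the saturated regime.

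Three ideas in our proofs are borrowed. Perron vectors are analyzed at the level of exponents through a max-plus equation, as in Akian et al. (1998). Typical firms reach the core through ever larger partners, as in Chung and Lu (2002). Walks are reduced to paths by loop erasure (Lawler and Limic (2010)).

Section 2 defines the network. Section 3 states the results and compares them with the Italian estimates, and Section 4 concludes. The proofs are in the appendices.

## 2 From Degree Exponents to Network

There are $n$ firms, and $A_{ij}=1$ if $i$ sells to $j$. The diagonal of $A$ is zero. The other entries are independent, with means $p_{ij}$ satisfying

$$\kappa^{-1}q_{ij}\le p_{ij}\le\kappa\,q_{ij},\qquad q_{ij}=\min\Big\{1,\ \frac1n\Big(\frac ni\Big)^{\alpha}\Big(\frac nj\Big)^{\beta}\Big\},\tag{1}$$

where $1\le\kappa=n^{o(1)}$. We assume throughout that

$$\alpha,\beta\in(0,1),\qquad \alpha\ne\beta,\qquad s:=\alpha+\beta-1>0 .$$

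Up to factors of order $\kappa$, firm $i$ expects $(n/i)^\alpha$ customers and $(n/i)^\beta$ suppliers. Hence $\gamma_{out}=1+1/\alpha$ and $\gamma_{in}=1+1/\beta$. Condition (1) covers the Chung–Lu and logistic fitness models with these weights. It also allows slowly varying corrections and, after conditioning on them, lognormal firm effects.

The Italian estimates give $\alpha\approx0.862$ and $\beta\approx0.413$. The model then has log in-degree increasing in log out-degree with slope $\beta/\alpha\approx0.48$. Astuti and Piras obtain 0.43 by ordinary and 0.63 by total least squares.

### 2.1 Levels, Core and Hubs

Put $m=n^{s/(\alpha+\beta)}$ and $T=1/s$, so that $n=m^{1+T}$ and $\alpha T=1+(1-\beta)T$. The *level* $t_i\in[-1,T]$ of firm $i$ is defined by $i=m^{1+t_i}$. Then

$$q_{ij}=m^{-(\alpha t_i+\beta t_j)_+}.$$

Let $B(u)=\{j:t_j\le u\}$. A firm of level $t$ expects about $m^{1+w(t,u)}$ customers in $B(u)$, where

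$$w(t,u)=u-(\alpha t+\beta u)_+ .$$

The *core* is $B(0)$, the first $m$ firms, on which $q_{ij}=1$. The *hubs* are the firms with $q_{i1}=1$. They have level at most $t_*=\beta/\alpha<T$, that is, index at most $n^{s/\alpha}$.

We use the constants

$$\sigma=\frac{\alpha}{\alpha+\beta},\qquad \theta=\frac{\alpha(1-\alpha)}{\beta}.$$

Since $s>0$, we have $1-\beta<\sigma<\alpha$ and $\theta<\sigma$. Moreover $\theta<1-\beta$ if $\alpha>\beta$, and $\theta>1-\beta$ if $\alpha<\beta$. We write

$$\psi_{a,b}(t)=-at\ \ (t\ge0),\qquad \psi_{a,b}(t)=-bt\ \ (t\le0).$$

Transposing $A$ exchanges $\alpha$ and $\beta$. We therefore state the theorems for downstream centrality and for both orderings of $\alpha$ and $\beta$. Upstream centrality follows by the exchange.

"W.h.p." means with probability tending to one. The $o(1)$ terms in the theorems tend to zero in probability.

## 3 Importance of Firms: Rank-Size Laws

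### 3.1 Eigenvector Centrality

Let $\lambda$ be the spectral radius of $A$. Eigenvector centrality is the solution $e\ge0$ of $Ae=\lambda e$, normalized by $\sum_{j\le m}e_j=m$.

**Theorem 1.** *We have $\lambda=m^{1+o(1)}$. W.h.p. $\lambda$ is simple and $e$ is well defined. Uniformly over the hubs, $e_i=m^{\varphi(t_i)+o(1)}$, where*

$$\varphi(t)=\psi_{\alpha,\theta}(t)\quad\text{if }\alpha>\beta,\qquad\qquad \varphi(t)=-\sigma t\quad\text{if }\alpha<\beta .$$

Proportionality to degree would give $\varphi(t)=-\alpha t$. It holds only for $\alpha>\beta$, and only outside the core. A firm inside the core already sells to the other core firms, so its additional customers are less central ones. For $\alpha<\beta$, the dominant chains alternate between the two sides of level zero while converging to it, which produces the slope $\sigma$.

### 3.2 Katz Centrality

Fix $c\in(0,1)$ and let $k=(I-cA/\lambda)^{-1}\mathbf 1$. Astuti and Piras use $c=0.85$.

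**Theorem 2.** *Uniformly over the hubs, $k_i-1=m^{\varphi(t_i)+o(1)}$, where $\varphi$ is as follows.*

*(a) If $\alpha<\beta$, then $\varphi=\chi+\psi_{\theta,\alpha}$, with $\chi=(1-\beta)T$.*

*(b) If $\alpha>\beta$, put $\chi=(1-\beta)T+\alpha-\sigma$ and $\tau_\nu=-(-\beta/\alpha)^\nu$. Then*

$$\varphi=\sup_{\nu\ge0}\varphi_\nu,\qquad \varphi_\nu(t)=\chi-\sigma\tau_\nu+\psi_{\alpha,\theta}(t-\tau_\nu).$$

In case (b) the profile lies below the line $\chi-\sigma t$. It touches the line exactly at $0$ and at the levels $\tau_\nu$, which accumulate at $0$ from both sides. Between contacts its slopes are $-\alpha$ and $-\theta$. The tail thus has a power-law envelope but no single local exponent.

### 3.3 Beyond the Hubs

Let $x$ denote either $e$ or $k-\mathbf 1$, with its profile $\varphi$ on $[-1,t_*]$. Put $S(t)=\alpha(T-t)-1$ for Katz centrality and $S=-\infty$ for eigenvector centrality. Define

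$$\pi(t)=T-\frac{\alpha(T-t)}{1-\beta},\qquad \omega(t)=T-\frac{T-t}{1-\beta}.$$

For $t\ge t_*$ we have $w(t,\pi(t))=-1$, so $\pi(t)$ is the level of the largest customer of a typical firm of level $t$. The firms in $B(\omega(t))$ have about $m^{1+t}$ suppliers in total.

For $t_*<t<T$, continue the profile by

$$\varphi(t)=\max\Big\{S(t),\ \max_{\pi(t)\le u\le\pi(t)\vee t_*}\big[w(t,u)+\varphi(u)\big]\Big\},\tag{2}$$

where $\vee$ denotes the maximum. Since $\pi(t_*)=-1$ and $\pi$ expands distances from $T$, this defines $\varphi$ one interval at a time.

**Theorem 3.** *Fix $t\in[-1,T)$ and let $r=\lfloor m^{1+t}\rfloor$. The $r$-th largest entry of $x$ is $x_{(r)}=m^{\Phi(t)+o(1)}$, where*

$$\Phi(t)=\max\big\{\varphi(t),\ \varphi\big(\omega(t)\vee(-1)\big)-1\big\}.$$

*On $[-1,t_*]$ we have $\Phi=\varphi$.*

The first term describes typical firms. The second describes small firms that happen to have one very central customer.

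For eigenvector centrality, (2) simplifies. If $\alpha>\beta$, then $\varphi(t)=-\alpha t$ up to $t=1/\alpha$, and $\varphi(t)=\varphi(\pi(t))-1$ afterwards. If $\alpha<\beta$, the latter identity holds from $t_*$ on, and $\Phi$ is constant between ranks $n^{s/\alpha}$ and $n^\beta$.

In both cases $\Phi(t)\to-\infty$ as $t\to T$. The median eigenvector centrality is therefore smaller than every fixed power of $1/n$. This is consistent with the eight to ten orders of magnitude spanned by the Italian values.

### 3.4 Downstream and Upstream Comparison

We now take $\alpha>\beta$, as in the data. A rank-size curve $r^{-a}$ corresponds to the density exponent $1+1/a$. The *core slope* of $x$ is the limit in probability of $\log_m(x_{(1)}/x_{(\lfloor m\rfloor)})$.

**Corollary 4.** *Let $\alpha>\beta$.*

*(a) The leading firm's share of total centrality is larger downstream than upstream by a positive power of $n$. The ratio is $m^{\theta+\alpha-(2\beta-1)T+o(1)}$ for eigenvector centrality and $n^{\alpha-\beta+o(1)}$ for Katz centrality.*

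*(b) The core slope is larger downstream than upstream if and only if*

$$\alpha(1-\alpha)(\alpha+\beta)>\beta^2\ \ \text{(eigenvector)},\qquad \alpha(1-\beta)>\beta^2\ \ \text{(Katz)}.$$

Both inequalities in (b) fail when $\alpha$ is close to $\beta$. The table evaluates Theorems 1 and 2 at the Italian degree exponents.

| Density exponent | Degree | Core | Other hubs | Reported |
|---|---|---|---|---|
| Downstream eigenvector | 2.16 | 4.48 | 2.16 | 2.62 |
| Upstream eigenvector | 3.42 | 4.09 | 4.09 | 3.58 |
| Downstream Katz (envelope) | 2.16 | 2.48 | 2.48 | 2.70 |
| Upstream Katz | 3.42 | 3.42 | 4.56 | 3.87 |

Across the hubs every curve is flatter on average than the degree curve, which is the direction of all four reported deviations. At the point estimates the eigenvector ordering is reversed inside the core, although the margin is comparable to the sampling error.

The comparison is only qualitative. The theorems ignore factors $n^{o(1)}$, and at the Italian size $m$ is only about 22 before such factors are included.

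## 4 Conclusions

In the saturated regime, the two degree exponents determine the whole rank-size law of eigenvector and Katz centrality. The asymmetry found by Astuti and Piras holds for all parameters when it is measured by the share of the leading firm. When it is measured by exponents, it depends on the parameters and on the ranks used in the fit.

These are results about model (1), and we have not tested them on the invoices. They do not cover PageRank, weighted links, the boundary $\alpha=\beta$, or weaker dependence between in- and out-degree. Estimating the exponents separately inside and outside the core would be a direct test.

## Appendix A. Properties of the Profiles

Call $f$ a *supersolution* if $w(t,u)+f(u)\le f(t)$ for all $t,u$ in its domain.

**Lemma A.1.** *The four formulas of Theorems 1 and 2 are supersolutions on $\mathbb R$. There are also $\psi=\psi_{a,b}$ and $c_0>0$ such that*

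$$w(t,u)+\psi(u)-\psi(t)\le-c_0(|t|+|u|).\tag{3}$$

*Proof.* The function $F(t,u)=w(t,u)+\psi_{a,b}(u)-\psi_{a,b}(t)$ is linear on each cone between two consecutive rays in this list:

| $(t,u)$ | $(1,0)$ | $(0,1)$ | $(-\beta,\alpha)$ | $(-1,0)$ | $(0,-1)$ | $(\beta,-\alpha)$ |
|---|---|---|---|---|---|---|
| $F$ | $a-\alpha$ | $1-\beta-a$ | $\alpha-a\alpha-b\beta$ | $-b$ | $b-1$ | $a\beta+b\alpha-\alpha$ |

Hence $F\le0$ whenever

$$1-\beta\le a\le\alpha,\qquad (1-a)\alpha/\beta\le b\le1-a\beta/\alpha ,$$

and (3) holds if all these inequalities are strict. The interval for $b$ has length $(\alpha^2-\beta^2)(a-\sigma)/(\alpha\beta)$. To get (3), choose $a\in(\sigma,\alpha)$ if $\alpha>\beta$ and $a\in(1-\beta,\sigma)$ if $\alpha<\beta$, with $b$ in the interior of its interval.

The weak inequalities hold for $(a,b)=(\sigma,\sigma)$, for $(\alpha,\theta)$ when $\alpha>\beta$, and for $(\theta,\alpha)$ when $\alpha<\beta$. This settles three profiles.

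For the fourth, note that $\alpha\tau_{\nu+1}+\beta\tau_\nu=0$. It follows that $w(t,u)=\tau_\nu+w(t-\tau_{\nu+1},u-\tau_\nu)$ and $(1-\sigma)\tau_\nu=-\sigma\tau_{\nu+1}$. Since $\psi_{\alpha,\theta}$ is a supersolution, $w(t,u)+\varphi_\nu(u)\le\varphi_{\nu+1}(t)$. Now take the supremum over $\nu$. ∎

All four formulas have slopes in $[-\alpha,-\theta]$. Let $\bar\varphi$ equal $\varphi$ on $[-1,t_*]$ and continue it with slope $-\alpha$ up to $T$. It lies below the original formula. For $t\ge t_*$ and $u\ge-1$ we have $w(t,u)=w(t_*,u)-\alpha(t-t_*)$. Therefore $\bar\varphi$ is a supersolution on $[-1,T]$. Taking $(t,u)=(t_*,-1)$ gives

$$\varphi(-1)-1\le\varphi(t_*),\tag{4}$$

which proves that $\Phi=\varphi$ on $[-1,t_*]$.

For Katz centrality, $S(t)=(1-\beta)T-\alpha t$. It equals $\varphi_0$ on $[-1,T]$ when $\alpha>\beta$, and equals $\varphi$ on $[-1,0]$ when $\alpha<\beta$. In both cases $S\le\bar\varphi$, $\varphi(-1)=S(-1)$ and $\varphi(0)=\chi$.

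**Lemma A.2.** *The continued profile $\varphi$ is continuous and strictly decreasing on $[-1,T)$. For $t>t_*$ and every $u\in[\pi(t),T)$, we have $w(t,u)+\varphi(u)\le\varphi(t)$.*

*Proof.* At $t=t_*$ the right side of (2) is at most $\varphi(t_*)$, by the properties just listed. Equality is attained at $u=0$ for the eigenvector with $\alpha>\beta$, and at $u=-1$ in the other three cases.

Put $H(u)=(1-\beta)u+\varphi(u)$. For $t\ge t_*$, the quantity $\varphi(t)+\alpha t$ is the larger of the constant $S(t)+\alpha t$ and the maximum of $H$ on $[\pi(t),\pi(t)\vee t_*]$. While $\pi(t)\le t_*$ this interval shrinks, so $\varphi(t)+\alpha t$ is continuous and nonincreasing. Since $\alpha>1-\beta$, $H$ is decreasing on that range. By induction the same holds on each later interval. Thus $H$ decreases on $[t_*,T)$, and the maximum is unchanged if $u$ ranges over $[\pi(t),T)$. ∎

The simplified recursions in Section 3.3 follow. For the eigenvector, $H$ is decreasing throughout if $\alpha<\beta$. If $\alpha>\beta$, it increases up to $0$ and decreases afterwards.

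## Appendix B. Upper Bounds

We use two standard Chernoff bounds. A sum of independent indicators whose mean is at least a fixed positive power of $n$ exceeds half its mean, except with probability $n^{-4}$. For independent $X_j\in[0,M]$,

$$\mathbb P\Big(\sum X_j>2\,\mathbb E\sum X_j+4M\log n\Big)\le n^{-4}.\tag{5}$$

### B.1 From Walks to Paths

For a matrix $W$ and a path or cycle $\Gamma$, let $W(\Gamma)$ be the product of the entries of $W$ along $\Gamma$.

**Lemma B.1.** *Let $W\ge0$ have zero diagonal, and suppose that $\sum_\Gamma(2W)(\Gamma)\le1/2$, the sum running over simple directed cycles. Then $W$ has spectral radius below one. For $g\ge0$ we have $(I-W)^{-1}g\le2Y$, where*

$$Y_i=\sum_{\Gamma}(2W)(\Gamma)\,g_{\mathrm{end}(\Gamma)}$$

*runs over the self-avoiding paths from $i$, including the path of length zero.*

*Proof.* Let $G_U(j)$ be the total weight of the closed walks at $j$ inside a vertex set $U$. Decompose walks in $U$ by last visits. Those with loop erasure $\Gamma=(v_0,\dots,v_l)$ have total weight

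$$W(\Gamma)\prod_{a=0}^lG_{U\setminus\{v_0,\dots,v_{a-1}\}}(v_a).$$

We claim that $G_U(j)\le2$, by induction on $|U|$. Erase the loops from the part of a first-return walk that lies in $U\setminus\{j\}$. By the induction hypothesis, the first-return walks have total weight at most $\sum_{\Gamma\ni j}(2W)(\Gamma)\le1/2$. A geometric series gives the claim. The displayed weight is therefore at most $2(2W)(\Gamma)$, and the lemma follows. ∎

**Lemma B.2.** *Let $A'$ be obtained from $A$ by deleting a deterministic set of links, and let $p'_{ij}$ be its means. Suppose that $z>0$, a positive vector $h$ and a fixed $\xi>0$ satisfy*

$$z\,p'_{ij}\le m^{-\xi}\frac{h_i}{j\,h_j}\quad\text{for all }i,j.\tag{6}$$

*Then $W=zA'$ satisfies the hypothesis of Lemma B.1 w.h.p. For deterministic $0\le g\le h$ and large $n$, $\mathbb EY_i\le2h_i$.*

*Proof.* Put $\epsilon_n=2m^{-\xi}\sum_{j\le n}1/j$, which tends to zero. The links of a simple cycle or path are independent, and the factors $h$ telescope. The expected cycle sum is thus at most $\sum_{l\ge2}\epsilon_n^l$, and $\mathbb EY_i\le h_i\sum_{l\ge0}\epsilon_n^l$. Markov's inequality completes the proof. ∎

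### B.2 The Eigenvalue and the Core

If $h_i=m^{f(t_i)}$, then (1) gives

$$p_{ij}\,h_j/h_i\le\frac{\kappa m}{j}\,m^{w(t_i,t_j)+f(t_j)-f(t_i)}.\tag{7}$$

Take $f=\psi$, $A'=A$ and $z=m^{-1-\varepsilon}$. Lemma B.2 shows that $\lambda<m^{1+\varepsilon}$ w.h.p. Conversely, w.h.p. every core firm has at least $m/(4\kappa)$ customers in the core, so $\lambda\ge m/(4\kappa)$. Hence $\lambda=m^{1+o(1)}$.

Fix a small $\eta>0$. We write $X\lesssim X'$ if $X\le m^{K\eta}X'$ for large $n$, w.h.p. when the quantities are random. The constant $K$ may depend on $\alpha,\beta$ and on the fixed levels considered, but not on $\eta$ or on a firm index. Constants, $\kappa$ and $\log n$ are absorbed by this notation.

Let $C=B(\eta)$, and let $A'$ be $A$ without the links that have both ends in $C$. Put

$$z=m^{-1+c_0\eta^2/3},\qquad h_i=m^{(1-\eta)\bar\varphi(t_i)+\eta\psi(t_i)+K_0\eta},$$

where the constant $K_0$ is chosen below. Every remaining link has $|t_i|+|t_j|\ge\eta$. By (3) and the supersolution property of $\bar\varphi$, the last exponent in (7) is at most $-c_0\eta^2$. So (6) holds with $\xi=c_0\eta^2/3$. W.h.p., then, the spectral radius of $A'$ is below $1/z$, and $1/z\le\lambda$.

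For $i,j\in C$, the indicators $A_{il}A_{lj}$ with $l\in B(0)\setminus\{i,j\}$ are independent. Each has mean at least $\kappa^{-2}m^{-(\alpha+\beta)\eta}$. Therefore, w.h.p.,

$$(A^2)_{ij}\ge m^{1-2\eta}\quad\text{for all }i,j\in C.\tag{8}$$

In particular $C$ lies in one strongly connected component. Every other component is a subgraph of $A'$ and has spectral radius below $\lambda$. By the Perron–Frobenius theorem, $\lambda$ is simple and has a nonnegative eigenvector $e$. It satisfies

$$e\le zA'e+z\Big(\sum_{j\in C}e_j\Big)\mathbf 1_C .\tag{9}$$

This forces $\sum_Ce_j>0$, since otherwise $e=0$. By (8), $\min_Ce_i\ge\lambda^{-2}m^{1-2\eta}\sum_Ce_j>0$, so the normalization is possible. It gives $\sum_Ce_j\ge m$ and $\min_Ce_i\le2$. Substituting each of these in the preceding inequality yields

$$\min_{i\in C}e_i\ge m^{-3\eta},\qquad\sum_{j\in C}e_j\le m^{1+3\eta}.\tag{10}$$

### B.3 A Deterministic Source

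We show that w.h.p. $x\le zA'x+g$ for a deterministic vector $g$ of the form

$$g_i=m^{K_1\eta}\big(m^{S(t_i)}+m^{\varphi(0)}\mathbf 1_C(i)\big).\tag{11}$$

Because $S\le\bar\varphi$ and $\bar\varphi$ is decreasing and Lipschitz, we can choose $K_0$ so that $g\le h$. Lemmas B.1 and B.2 then give

$$x\le2Y\ \text{ w.h.p.},\qquad\mathbb EY_i\lesssim m^{\bar\varphi(t_i)}.\tag{12}$$

The slopes of $\bar\varphi$ are at least $-\alpha>-1$, so Markov's inequality also gives

$$\sum_ix_i\lesssim m^{1+T+\bar\varphi(T)}.\tag{13}$$

For $x=e$, the claim follows from (9) and (10). The exponent in (13) is then

$$\beta T\quad(\alpha>\beta),\qquad\sigma+\beta+(1-\alpha)T\quad(\alpha<\beta).\tag{14}$$

For $x=k-\mathbf 1$ we have $x=(c/\lambda)(d+Ax)$, where $d=A\mathbf 1$. By (5), $d_i\lesssim(n/i)^\alpha=m^{1+S(t_i)}$. It remains to bound $\sum_Cx_j$.

Let $\tilde e$ be the normalized eigenvector of $A^{\mathsf T}$. The equation for $k$ gives

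$$\tilde e\cdot x=\frac{c}{1-c}\,\tilde e\cdot\mathbf 1 .$$

Apply (10), (13) and (14) to $A^{\mathsf T}$. After exchanging $\alpha$ and $\beta$, the exponent (14) equals $1+\chi$ in both cases. Hence $\sum_Cx_j\lesssim m^{1+\chi}=m^{1+\varphi(0)}$. Splitting $A$ as in (9) proves the claim.

### B.4 The Hubs

For $j\ne i$, let $Y_j^{(i)}\le Y_j$ be the sum over the paths from $j$ that avoid $i$. These variables are independent of row $i$, and

$$Y_i=g_i+2z\sum_jA'_{ij}Y_j^{(i)}.\tag{15}$$

By Markov's inequality, $\sum_jY_j/(jh_j)\le\log^2n$ w.h.p. By (6), $2z\sum_jp'_{ij}Y_j\le h_i$ then holds for all $i$. Condition on the other rows and apply (5) to (15) with $M=\max_jY_j^{(i)}$. W.h.p., for all $i$,

$$Y_i\le3h_i+8z\log n\,\max_jY_j .$$

Since $8z\log n<1/2$, we get $\max_jY_j\le6\max_jh_j$. Therefore

$$Y_i\lesssim m^{\bar\varphi(t_i)}+m^{\varphi(-1)-1}\quad\text{for all }i.\tag{16}$$

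By (4), the second term is at most the first when $i$ is a hub. Letting $\eta\to0$ proves the upper bounds in Theorems 1 and 2. As $x_{(r)}\le\max_{i\ge r}x_i$, it also proves the upper bound in Theorem 3 for $t\le t_*$.

### B.5 The Remaining Ranks

Outside the hubs, expectations are dominated by improbable links, so we truncate. Define

$$\hat V(y)=\frac1n\sum_j\Big(\frac nj\Big)^{\beta}\min\{1,m^{-y}Y_j\},\qquad V(y)=\mathbb E\hat V(y).$$

The weight of $j$ in this sum is $m^{-(1-\beta)(T-t_j)}/j$.

**Lemma B.3.** *For $t\in(t_*,T)$,*

$$V(\varphi(t)+1)\lesssim m^{-\alpha(T-t)},\qquad V(\varphi(t))\lesssim m^{-(1-\beta)(T-t)}.$$

*Proof.* Put

$$v(y)=\sup_{u\in[-1,T)}\big[-(1-\beta)(T-u)+\min\{0,\varphi(u)-y\}\big].$$

We prove $V(y)\lesssim m^{v(y)}$ by descending in unit steps of $y$, and obtain the two bounds along the way. Each $t$ requires finitely many steps.

Suppose first that $y\ge\varphi(t_*)$. By (12) and Jensen's inequality, the bound holds with $\bar\varphi$ in place of $\varphi$. The bracket with $\bar\varphi$ has slope $1-\beta-\alpha<0$ on $[t_*,T]$. Its supremum is thus attained on $[-1,t_*]$, where $\bar\varphi=\varphi$.

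Now let $y=\varphi(t)$ with $t>t_*$, and assume the bound at $y+1$. We have

$$\alpha(T-t)-(1-\beta)(T-u)=1+w(t,u).$$

For $u\le\pi(t)$ this is nonpositive. For $u\ge\pi(t)$, Lemma A.2 gives $1+w(t,u)+\varphi(u)-(y+1)\le0$. Hence $v(y+1)\le-\alpha(T-t)$, which is the first bound of the lemma.

Let $t_i\ge t$, so that $i\notin C$. Apply the subadditive function $\min\{1,\cdot\}$ to (15), and use independence and $y\ge S(t)$:

$$\mathbb E\min\{1,m^{-y}Y_i\}\lesssim m^{S(t_i)-y}+(n/i)^\alpha V(y+1)\lesssim m^{-\alpha(t_i-t)}.$$

For $t_i<t$ we use the bound $1$. Since $\alpha>1-\beta$, summing over $i$ gives $V(y)\lesssim m^{-(1-\beta)(T-t)}\le m^{v(y)}$. ∎

Fix $t\in(t_*,T)$ and $\delta\in(0,t-t_*)$, and take $\eta$ much smaller than $\delta$. Put

$$u=\omega(t)-\delta,\qquad y=\delta+\max\{\varphi(t-\delta),\ \varphi(u\vee(-1))-1\}.$$

Call $i$ *exceptional* if $A'_{ij}=1$ and $Y_j^{(i)}>m^{y+1}$ for some $j$. We claim that the number of exceptional firms is

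$$\lesssim m^{1+T-(1-\beta)(T-u)}=m^{1+t-(1-\beta)\delta}.$$

If $u\le t_*$, then (16) and (4) show that w.h.p. every such $j$ lies in $B(u)$, which is empty if $u<-1$. The expected number of links into $B(u)$ is $\lesssim\sum_{j\in B(u)}(n/j)^\beta$, which has the stated size.

If $u>t_*$, the expected number of exceptional firms is at most $\sum_{i,j}p_{ij}\,\mathbb P(Y_j>m^{\varphi(u)})\lesssim nV(\varphi(u))$, and Lemma B.3 applies. In both cases Markov's inequality proves the claim.

Now let $i$ be non-exceptional, with $t_i\ge t-\delta$. Truncating the $Y_j^{(i)}$ at $M=m^{y+1}$ does not change (15). By (5), simultaneously for all such $i$,

$$Y_i\lesssim m^{S(t_i)}+m^y\big[(n/i)^\alpha\hat V(y+1)+1\big]\lesssim m^y .$$

The last step uses $\hat V(y+1)\le\hat V(\varphi(t-\delta)+1)\lesssim m^{-\alpha(T-t+\delta)}$, which follows from Lemma B.3 and Markov's inequality.

We have excluded only $o(m^{1+t})$ firms, so $x_{(r)}\lesssim m^y$. Letting $\eta\to0$ and then $\delta\to0$ gives the upper bound in Theorem 3.

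## Appendix C. Lower Bounds

For $t\in[-1,T)$, say that $(t,y)$ is *attained* if for every $\varepsilon>0$ there is $\delta>0$ such that, w.h.p., $x_i\ge m^{y-\varepsilon}$ for all $i\in B(t+\delta)$. For fixed $t$, the set of attained $y$ is closed.

There are two starting points. For eigenvector centrality, $(0,0)$ is attained by (10). For Katz centrality, $(t,S(t))$ is attained for every $t<T$. Indeed $x\ge(c/\lambda)d$, and firm $i$ expects at least $(n/i)^\alpha/(4\kappa)$ customers among the firms $j>n/2$.

**Lemma C.1.** *Let $t,u,v\in[-1,T)$.*

*(a) If $(u,y)$ is attained and $w(t,u)\ge-1$, then $(t,y+w(t,u))$ is attained.*

*(b) If $(v,y)$ is attained, $w(t,u)>-1$ and $w(t,u)+w(u,v)>-2$, then $(t,y+w(t,u)+w(u,v))$ is attained.*

*Proof.* Both measures satisfy $x\ge(c/\lambda)Ax$, with $c=1$ for $e$.

(a) Given a small $\delta$ that works for $(u,y)$, put $\delta'=(1-\beta)\delta/2$. Then $w(t+\delta',u+\delta)\ge w(t,u)+\delta'$. By the Chernoff bound, w.h.p. every firm in $B(t+\delta')$ has at least $m^{1+w(t,u)+\delta'/2}$ customers in $B(u+\delta)$. Sum over these customers and use $\lambda=m^{1+o(1)}$.

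(b) For small $\delta$, w.h.p. every $i\in B(t+\delta)$ has at least $m^{1+w(t,u)-2\delta}$ customers in $B(u)$. Their rows are independent of row $i$. A second Chernoff bound, conditional on row $i$, shows that these rows contain at least $m^{2+w(t,u)+w(u,v)-3\delta}$ links into $B(v+\delta)$. Now use $x\ge(c/\lambda)^2A^2x$. ∎

### C.1 The Hubs

Let $t\in[-1,t_*]$. Then $w(t,u)\ge w(t_*,-1)=-1$ for every $u$, so part (a) always applies. Put $R=\alpha/\beta$, and note that $R<T$ and $w(t,-Rt)=-Rt$. We show that $(t,\varphi(t))$ is attained.

*Eigenvector, $\alpha>\beta$.* For $t\ge0$, use (a) with $u=0$. For $t<0$, use (b) with $u=-Rt$ and $v=0$. The value obtained is $u-\alpha u=-\theta t$.

*Eigenvector, $\alpha<\beta$.* The map $t\mapsto-Rt$ preserves $[-1,t_*]$. Apply (a) along the levels $t,-Rt,\dots,(-R)^\nu t,0$. The value obtained is

$$\sum_{l=1}^{\nu}(-R)^lt+w\big((-R)^\nu t,0\big).$$

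As $\nu\to\infty$ it tends to $-Rt/(1+R)=-\sigma t$.

*Katz, $\alpha<\beta$.* For $t\le0$ we have $\varphi=S$. For $t>0$, use (a) with $u=-Rt$, which gives $u+S(u)=\chi-\theta t$.

*Katz, $\alpha>\beta$.* We show by induction on $\nu$ that $(t,\varphi_\nu(t))$ is attained for all $t\in[-1,t_*]$. The case $\nu=0$ holds because $\varphi_0=S$. For $\nu\ge1$, direct substitution gives

$$\varphi_\nu(t)=w(t,\tau_{\nu-1})+\varphi_{\nu-1}(\tau_{\nu-1})\qquad(t\ge\tau_\nu),\tag{17}$$

$$\varphi_\nu(t)=u+\varphi_{\nu-1}(u),\quad u=-Rt>\tau_{\nu-1}\qquad(t<\tau_\nu).\tag{18}$$

For $t\ge\tau_\nu$, apply (a) and (17). For $t<\tau_\nu$ and $\nu=1$, apply (a) and (18), since $(u,S(u))$ is attained.

For $t<\tau_\nu$ and $\nu\ge2$, expand $\varphi_{\nu-1}(u)$ in (18) by (17), and apply (b) with $v=\tau_{\nu-2}$. Its hypotheses hold because $w(t,u)=u>-1$ and

$$w(t,u)+w(u,v)=\tau_{\nu-1}+\tau_{\nu-2}+(1-\alpha)(u-\tau_{\nu-1})>-2 .$$

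Taking the supremum over $\nu$ finishes this case.

Since $\varphi$ is Lipschitz on the compact interval $[-1,t_*]$, a finite cover makes the lower bound uniform over the hubs. This completes the proofs of Theorems 1 and 2.

### C.2 The Remaining Ranks

For $t>t_*$, every $u$ in (2) satisfies $w(t,u)\ge-1$. By Lemma C.1(a) and induction on the intervals defining $\varphi$, the pair $(t,\varphi(t))$ is attained for every $t<T$. Hence $x_{(r)}\ge m^{\varphi(t)-o(1)}$.

Next let $u=\omega(t)\vee(-1)$. Given $\varepsilon$, choose $\delta<T-u$ such that w.h.p. $x_j\ge m^{\varphi(u)-\varepsilon}$ on $B(u+\delta)$. Each firm $i>n/2$ has a customer in this set with probability at least $m^{-(1-\beta)(T-u-\delta)-o(1)}$, independently over $i$. So w.h.p. there are at least $m^{1+t+(1-\beta)\delta-o(1)}>r$ such firms. Each has $x_i\ge(c/\lambda)m^{\varphi(u)-\varepsilon}$. Therefore $x_{(r)}\ge m^{\varphi(u)-1-o(1)}$, which completes the proof of Theorem 3.

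## Appendix D. Proof of Corollary 4

We first show that (13) is sharp for eigenvector centrality, using $\sum_ie_i\ge r\,e_{(r)}$.

If $\alpha>\beta$, take $t=\beta T$, where $\omega(t)=0$. Theorem 3 gives $r\,e_{(r)}\ge m^{\beta T-o(1)}$. If $\alpha<\beta$, take $r=\lfloor n^\beta\rfloor$, where $\omega(t)=-1$. Then $r\,e_{(r)}\ge n^\beta m^{\sigma-1-o(1)}$. Both bounds match (14). The leading firm's share is thus $m^{\theta-\beta T+o(1)}$ in the first case and $m^{1+o(1)}/n^\beta$ in the second.

Now let $\alpha>\beta$. The upstream share is the second expression with $\alpha$ and $\beta$ exchanged, namely $m^{-\alpha-(1-\beta)T+o(1)}$. The ratio of the two shares has exponent $\theta+\alpha-(2\beta-1)T$. This is positive because

$$s(\theta+\alpha)=\frac\alpha\beta\big[\beta^2-(1-\alpha)^2\big]>\beta^2-(1-\beta)^2=2\beta-1 .$$

For Katz centrality, $\bar\varphi(T)=s-1<0$ in both directions. By (13), $\sum_ik_i=n(1+o(1))$. The largest score is $n^{\alpha+o(1)}/m$ downstream and $n^{\beta+o(1)}/m$ upstream, and both diverge. This proves (a).

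By Theorem 3, the core slope is $\varphi(-1)-\varphi(0)$. For eigenvector centrality it equals $\theta$ downstream and $\beta/(\alpha+\beta)$ upstream. For Katz centrality it equals $\sigma$ downstream and $\beta$ upstream. Comparing these values gives (b). ∎
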